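# Relational Connectors and Completeness of the Alternating-Time μ-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozen's axiomatization is complete for the relational, graded and monotone μ-calculi. For the alternating-time μ-calculus (AMC), Hilbert-style completeness results have so far covered only flat fragments such as ATL. We prove that Pauly's axioms for coalition logic, together with the Kozen–Park fixpoint axiom and rule, are complete for the full AMC. This is an instance of a general theorem: if the modal logic of a finite set of monotone coalgebraic modalities has Lyndon interpolation, then the Kozen–Park calculus is complete for the associated μ-calculus. The proof uses the relational connectors of Nora, Rot, Schröder and Wild to read the given logic over a second system type. We show that this second type has disjunctive normal forms exactly when the original modal logic has Lyndon interpolation, and that derivations over it can be carried back. We also obtain uniform interpolation for the AMC, and both results for the AMC with explicit strategies.

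## 1 Introduction

Fixpoint logics are a standard means of specifying the ongoing behaviour of systems. For systems controlled by several agents, the basic such logic is the *alternating-time μ-calculus* (AMC) of Alur, Henzinger and Kupferman [1]. It adds least and greatest fixpoints to modalities $[C]$, read "coalition $C$ can enforce in one step that", and it subsumes ATL and ATL\*. There is an evident candidate for its axiomatization: take Pauly's axioms for the modalities [14], and add the fixpoint axiom and rule used by Kozen [8]. To our knowledge, it has remained open whether this calculus is complete. We prove that it is (Theorem 6.3).

The strongest published general result, due to Enqvist, Seifan and Venema [4], gives completeness for modalities that have a *disjunctive basis*. This requires that a successor carrying two obligations can be split into two successors. In a game with fixed sets of moves this is impossible, and the coalitional modalities have no disjunctive basis over game structures (Remark 3.7).

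We get around this with an idea of Nora, Rot, Schröder and Wild [12]. They pair modalities for two *different* system types, obtaining a *relational connector* between the types and a dual-purpose logic that can be read over either. They use this to compare systems, and we use it to transport a completeness theorem. To every system type $T$ with finitely many monotone modalities, we connect a type $S$ that retains only what the modalities observe, together with a finite support. We then prove that the following are equivalent (Theorems 3.5 and 4.4):

1. The fixpoint-free logic of $T$ has Lyndon interpolation.
2. One-step behaviours that are related by the induced connector along a total relation have a *coupling*.
3. The modalities for $S$ have a disjunctive basis.

The type $S$ needs additional modalities that refer to the support. We eliminate these from derivations, and conclude that each of the three conditions implies completeness and uniform interpolation for the μ-calculus of $T$ (Theorem 5.3). For the AMC, we couple two games by letting each agent choose which of the two to play.

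The longer proofs are collected in the appendix.

**Related work.** Completeness for the relational μ-calculus is due to Walukiewicz [20]. The AMC has an automata-based decision procedure [15] and a tableau calculus with a global trace condition [3]. Hilbert-style completeness was proved for ATL by Goranko and van Drimmelen [6], and for a large class of flat fragments of the AMC by Schröder and Venema [17].

The closest work is [4], whose main theorem we use without reproving it. Its authors treat the monotone μ-calculus separately, by adding a support and removing it afterwards. Sections 4 and 5 develop that idea for arbitrary finite signatures. Our coupling condition is close to the quasi-functoriality of lax extensions, from which Marti, Seifan and Venema [10] derive uniform interpolation for Moss-style fixpoint logics. Seifan, Schröder and Pattinson [18] relate fixpoint-free interpolation to the preservation of surjective weak pullbacks. Craig interpolation for coalition logic is proved in [13]. The question of when disjunctive bases exist is raised in [5].

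## 2 Preliminaries: Connectors and Coalgebraic μ-Calculi

**Modalities.** Fix a functor $T\colon\mathsf{Set}\to\mathsf{Set}$ with $T1\neq\emptyset$. An $n$-ary *modality*, or predicate lifting, is a family of maps $\heartsuit\colon(\mathcal PX)^n\to\mathcal P(TX)$ that is natural: for $f\colon X\to Y$,
$$Tf(a)\in\heartsuit(A)\iff a\in\heartsuit(f^{-1}[A]).$$
Here and below we write modalities as unary. For other arities, read their arguments as tuples and apply operations componentwise. The *dual* of $\heartsuit$ maps $A$ to $TX\setminus\heartsuit(X\setminus A)$.

We fix a *signature* $\Lambda$, meaning a finite set of monotone modalities closed under duals. For $a,b\in TX$, write $a\equiv b$ if $a$ and $b$ belong to the same sets $\heartsuit(A)$ with $\heartsuit\in\Lambda$. The maps $Tf$ preserve $\equiv$, and $TX/{\equiv}$ is finite when $X$ is finite.

**Example 2.1 (Games).** Let $N$ be a finite nonempty set of agents. A *game* $g\in GX$ consists of a set of moves $\{1,\dots,k_i\}$, with $k_i\ge1$, for each agent $i$, and a map from profiles of moves to outcomes in $X$. The functor $G$ acts on maps by composing them with the outcome map. Its coalgebras are the concurrent game structures.

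For a joint move $\sigma$ of a coalition $C\subseteq N$, let $\mathrm{out}_g(\sigma)$ be the set of outcomes of the profiles extending $\sigma$. Put
$$g\in[C](A)\iff \mathrm{out}_g(\sigma)\subseteq A\text{ for some joint move }\sigma\text{ of }C.$$
The *coalitional signature* consists of the $[C]$ and their duals. Note that $[N]$ is the dual of $[\emptyset]$.

**Relational connectors.** For $r\subseteq X\times Y$, we write $r^\circ$ for the converse, $r[A]$ for the image of $A$, and $\pi_1\colon r\to X$, $\pi_2\colon r\to Y$ for the projections. We call $r$ *total* if both projections are surjective. The composite $s\cdot r$ applies $r$ first, and $\Delta$ denotes an identity relation.

A *relational connector* $K\colon F\to F'$ [12] lifts relations $r\subseteq X\times Y$ monotonically to relations $Kr\subseteq FX\times F'Y$, subject to *naturality*:
$$a\mathrel{K(g^\circ\cdot r\cdot f)}b\iff Ff(a)\mathrel{Kr}F'g(b).$$
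A set of pairs $(\heartsuit,\heartsuit')$ of monotone modalities for $F$ and $F'$ induces a *Kantorovich connector*. It relates $a$ to $b$ along $r$ if $a\in\heartsuit(A)$ implies $b\in\heartsuit'(r[A])$, for all pairs and all $A$. A *$K$-simulation* between coalgebras $\gamma\colon X\to FX$ and $\gamma'\colon Y\to F'Y$ is a relation $r$ such that $x\mathrel r y$ implies $\gamma(x)\mathrel{Kr}\gamma'(y)$.

We reserve $L\colon T\to T$ for the Kantorovich connector of the pairs $(\heartsuit,\heartsuit)$ with $\heartsuit\in\Lambda$. It satisfies [11, 12]
$$L\Delta={\equiv},\qquad L(r^\circ)=(Lr)^\circ,\qquad Ls\cdot Lr\subseteq L(s\cdot r).$$
An $L$-simulation that preserves certain propositional variables preserves all negation-free modal formulae in these variables [12]. For games, $L$-simulations are the alternating bisimulations of [2], taken for all coalitions at once.

**Fixpoint logic.** The formulae of the μ-calculus of $\Lambda$ are given by
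$$\phi::=p\mid\bot\mid\neg\phi\mid\phi\lor\phi\mid\heartsuit\phi\mid\mu p.\,\phi\qquad(\heartsuit\in\Lambda),$$
where $\phi$ must be positive in $p$ in the last clause. A *model* is a coalgebra $\gamma\colon X\to TX$ with a valuation of the variables. We put $[\![\heartsuit\phi]\!]=\gamma^{-1}[\heartsuit([\![\phi]\!])]$ and interpret $\mu$ by least fixpoints. The AMC is the μ-calculus of the coalitional signature.

The fixpoint-free logic has *Lyndon interpolation* if for every valid $\phi\to\psi$ there is $\theta$ such that $\phi\to\theta$ and $\theta\to\psi$ are valid, and every variable occurring positively (negatively) in $\theta$ occurs positively (negatively) in both $\phi$ and $\psi$.

The μ-calculus has *uniform interpolation* if for every $\phi$ and every set $P$ of its free variables there is a consequence $\theta$ of $\phi$, with free variables in $P$, that implies each consequence of $\phi$ sharing only variables from $P$ with $\phi$.

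**One-step logic.** A *one-step formula* over a finite set $P$ of variables is a Boolean combination of formulae $\heartsuit\beta$, with $\beta$ propositional over $P$. It is *positive* if it uses only $\top,\bot,\land,\lor$ and modalities. It is evaluated in *one-step models* $(X,a,m)$, where $a\in TX$ and $m\colon X\to\mathcal PP$ is a *marking*. It is *valid* if it holds in all of them. Naturality of the modalities gives, for $f\colon X\to Y$,
$$(X,a,m\cdot f)\models\alpha\iff(Y,Tf(a),m)\models\alpha.\tag{2.1}$$
Suppose that $a\mathrel{Lr}b$, and that $m(x)\subseteq m'(y)$ whenever $x\mathrel r y$. Then the $r$-image of $[\![\beta]\!]_m$ is contained in $[\![\beta]\!]_{m'}$ for negation-free propositional $\beta$. Hence
$$(X,a,m)\models\alpha\implies(Y,b,m')\models\alpha\qquad\text{for positive }\alpha.\tag{2.2}$$
In particular, positive formulae are monotone in the marking.

For a finite nonempty set $U=\{u_1,\dots,u_n\}$, the *generic partition* $(\xi_u)_{u\in U}$ in fresh variables $q_1,\dots,q_{n-1}$ is given by $\xi_{u_i}=q_i\land\bigwedge_{j<i}\neg q_j$, reading $q_n$ as $\top$. Under every valuation in a Boolean algebra, these formulae denote a partition of the top element, possibly with zero blocks. Every $U$-indexed partition arises in this way.

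**The Kozen–Park calculus.** The calculus $\mathsf{KP}(T,\Lambda)$ has as axioms the propositional tautologies and the valid one-step formulae. Its rules include modus ponens, uniform substitution, and congruence (from $\phi\leftrightarrow\psi$ infer $\heartsuit\phi\leftrightarrow\heartsuit\psi$). Fixpoints are governed by
$$\phi[\mu p.\phi/p]\to\mu p.\phi\quad\text{(Fix)}\qquad\qquad\frac{\phi[\psi/p]\to\psi}{\mu p.\phi\to\psi}\quad\text{(Ind)}.$$
The calculus is sound. The valid one-step formulae may be replaced by any *one-step complete* subset, meaning one from which they can all be derived.

**Definition 2.2 ([4, 5]).** A positive one-step formula $\alpha$ is *disjunctive* if every one-step model $(X,a,m)$ of $\alpha$ has a *dividing cover*. This is a one-step model $(W,c,m')$ of $\alpha$ with a map $f\colon W\to X$ such that $Tf(c)=a$ and, for all $w\in W$,
$$m'(w)\subseteq m(f(w))\qquad\text{and}\qquad|m'(w)|\le1.$$
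For $\ell\colon E\to\mathcal PP$, let $\delta[\ell]$ result from $\delta$ by substituting $\bigwedge\ell(e)$ for each $e\in E$. A *disjunctive basis* assigns to each $P$ a set $D(P)$ of disjunctive formulae over $P$ such that:

- (D1) $D(P)$ contains $\top$ and is closed under finite disjunctions.
- (D2) Every positive $\heartsuit\beta$ over $P$ is equivalent to $\delta[\mathrm{id}]$ for some $\delta\in D(\mathcal PP)$.
- (D3) For $\alpha\in D(P)$ and $\alpha'\in D(Q)$, the formula $\alpha\land\alpha'$ is equivalent to $\delta[\ell]$ for some $\delta\in D((P\times Q)\cup P\cup Q)$. Here $\ell(p,q)=\{p,q\}$, and $\ell(p)=\{p\}$ for $p\in P\cup Q$.

**Theorem 2.3 ([4] for item 1, [5] for item 2).** *Suppose that a signature for a set functor has a disjunctive basis. Then:*

1. *Its Kozen–Park calculus proves all valid formulae.*
2. *Its μ-calculus has uniform interpolation.*

## 3 Couplings

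The connector $L$ compares two one-step behaviours by testing them with modalities. We ask when a successful comparison is witnessed by a joint behaviour.

**Definition 3.1.** A *coupling* of $a\in TX$ and $b\in TY$ along $r\subseteq X\times Y$ is an element $c\in Tr$ such that
$$T\pi_1(c)\equiv a\qquad\text{and}\qquad T\pi_2(c)\equiv b.$$
The signature $\Lambda$ *has couplings* if such a $c$ exists whenever $X$ and $Y$ are finite and nonempty, $r$ is total, and $a\mathrel{Lr}b$.

The existence of a coupling always implies $a\mathrel{Lr}b$, because $\pi_1^{-1}[A]\subseteq\pi_2^{-1}[r[A]]$.

**Example 3.2.**

1. Let $TX$ consist of the upward closed subsets of $\mathcal PX$, with the modality $\Box(A)=\{a\mid A\in a\}$ and its dual. This signature has couplings (cf. [10]). Let $c$ be generated by the sets $\pi_1^{-1}[A]$ for $A\in a$ and $\pi_2^{-1}[B]$ for $B\in b$. Their images under $\pi_1$ are $A$ and $r^\circ[B]$, which belong to $a$. Hence $T\pi_1(c)=a$, and likewise $T\pi_2(c)=b$.
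2. Let $g$ be the game in which agent 1 chooses a bit and all other agents have a single move. Let $h$ be the corresponding game for agent 2. These games are related by $Lr$ for $r=\{0,1\}^2$. In any coupling, agent 1 controls the first bit and agent 2 the second, so both have at least two moves. Since $G$ leaves move sets unchanged, neither occurrence of $\equiv$ in Definition 3.1 can be an equality here.

**Remark 3.3.** Having couplings means precisely that $L(s\cdot r)=Ls\cdot Lr$ for total relations between finite nonempty sets. Indeed, given a coupling $c$ along $s\cdot r$, choose a map $g$ with $x\mathrel r g(x,z)\mathrel s z$. Then $Tg(c)$ is the required middle element. Conversely, a middle element for the factorization $r=\pi_2\cdot\pi_1^\circ$ is a coupling, by naturality.

The connector can be expressed in the logic. For finite $X$, $a\in TX$, and propositional formulae $\beta_x$, define
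$$\chi_a(\beta_x)_{x\in X}=\bigwedge\Big\{\heartsuit\big(\textstyle\bigvee_{x\in A}\beta_x\big)\ \Big|\ \heartsuit\in\Lambda,\ A\subseteq X,\ a\in\heartsuit(A)\Big\}.$$
These formulae define what are known as Moss liftings [9, 11].

**Lemma 3.4.** *Let $(W,c,m)$ be a one-step model, and let $s=\{(x,w)\mid w\in[\![\beta_x]\!]\}$.*

1. *The model satisfies $\chi_a(\beta_x)_x$ iff $a\mathrel{Ls}c$.*
2. *If it does, and $g\colon W\to X$ maps each $[\![\beta_x]\!]$ into $\{x\}$, then $Tg(c)\equiv a$.*

*Proof.* Item 1 is the definition of $L$. In item 2 we have $s\subseteq g^\circ$, so $a\mathrel{L(g^\circ)}c$. Naturality gives $a\mathrel{L\Delta}Tg(c)$. ∎

**Theorem 3.5.** *The signature $\Lambda$ has couplings iff its fixpoint-free logic has Lyndon interpolation.*

*Proof (sketch).* The absence of a coupling is expressed by a valid implication between two one-step formulae. A Lyndon interpolant for it would fail to be preserved by an $L$-simulation. Conversely, couplings allow us to amalgamate, level by level, two models that no candidate interpolant separates. See Appendix A.1. ∎

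**Proposition 3.6.** *If $\Lambda$ has a disjunctive basis, then it has couplings, and these can be chosen with $T\pi_2(c)=b$.*

**Remark 3.7.** By Example 3.2.2, the coalitional signature for at least two agents therefore has no disjunctive basis over $G$. It does have couplings (Proposition 6.1). For finite signatures, our hypothesis is thus strictly weaker than that of Theorem 2.3.

## 4 Changing the System Type

We now pass to a functor in which logically equivalent behaviours are identified and supports are recorded.

**Definition 4.1.** Writing $[a]$ for the $\equiv$-class of $a$, put
$$SX=\{(U,[a])\mid U\subseteq X\text{ finite and nonempty},\ a\in TU\}.$$
For $f\colon X\to Y$, put $Sf(U,[a])=(f[U],[Tf_U(a)])$, where $f_U\colon U\to f[U]$ is the restriction of $f$. The signature $\Lambda^+$ for $S$ consists of the modalities
$$\begin{aligned}
(U,[a])\in\heartsuit^S(A)&\iff a\in\heartsuit(A\cap U)\qquad(\heartsuit\in\Lambda),\\
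(U,[a])\in\blacksquare(A)&\iff U\subseteq A,\\
(U,[a])\in\blacklozenge(A)&\iff U\cap A\neq\emptyset.
\end{aligned}$$

These modalities are monotone and closed under duals. Naturality of $\heartsuit^S$ follows from $f_U^{-1}[A\cap f[U]]=f^{-1}[A]\cap U$.

Let $K\colon S\to T$ be the Kantorovich connector of the pairs $(\heartsuit^S,\heartsuit)$. We treat the μ-calculus of $\Lambda$ as the corresponding dual-purpose logic, reading $\heartsuit$ as $\heartsuit^S$ over $S$.

**Lemma 4.2.** *Every $\Lambda$-formula that is valid over $T$ is valid over $S$.*

*Proof.* Let $\gamma\colon X\to SX$ be a coalgebra. For each $x$, choose a representation $\gamma(x)=(U,[a])$ and put $\gamma'(x)=Ti(a)$, where $i\colon U\to X$ is the inclusion. Then
$$\gamma(x)\in\heartsuit^S(A)\iff\gamma'(x)\in\heartsuit(A).$$
Thus $\Delta$ is a $K$-simulation from $\gamma$ to $\gamma'$, and the two coalgebras induce the same modal operators on $\mathcal PX$. Under each valuation, every $\Lambda$-formula therefore has the same extension in both. ∎

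Let $L^+\colon S\to S$ be the Kantorovich connector of $\Lambda^+$. Over $S$, couplings have exactly the prescribed projections, and the relation no longer needs to be total.

**Lemma 4.3.** *Suppose that $\Lambda$ has couplings. Let $r$ be any relation, and let $t\mathrel{L^+r}t'$. Then there is $\rho\in Sr$ with $S\pi_1(\rho)=t$ and $S\pi_2(\rho)=t'$.*

*Proof.* Write $t=(U,[a])$ and $t'=(V,[b])$, and put $r'=r\cap(U\times V)$. Since $t\in\blacksquare(U)$, we have $V\subseteq r[U]$. Since $t\in\blacklozenge(\{u\})$ for $u\in U$, each $r[\{u\}]$ meets $V$. So $r'$ is total between $U$ and $V$.

For $A\subseteq U$ we have $r'[A]=r[A]\cap V$, whence $a\mathrel{Lr'}b$. Take a coupling $c\in Tr'$ and put $\rho=(r',[c])$. ∎

**Theorem 4.4.** *The signature $\Lambda$ has couplings iff $\Lambda^+$ has a disjunctive basis over $S$.*

*Proof (sketch).* By Lemmas 3.4 and 4.3, the formulae $\chi_t$ formed in $\Lambda^+$ are disjunctive. Their disjunctions provide the normal forms required by (D2) and (D3). The converse follows from Proposition 3.6. See Appendix A.2. ∎

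## 5 Completeness

If $\Lambda$ has couplings, then every formula valid over $T$ now has a derivation in $\mathsf{KP}(S,\Lambda^+)$. This derivation may use $\blacksquare$ and $\blacklozenge$, including inside fixpoints and induction invariants. It remains to remove them.

Let $\mathfrak B$ be the Boolean algebra of $\Lambda$-formulae modulo provable equivalence in $\mathsf{KP}(T,\Lambda)$. It is nontrivial, by soundness and because $T1\ne\emptyset$. For a valuation $v$ of the variables in $\mathfrak B$, substitution gives each $\Lambda$-formula a value $\phi^{\mathfrak B}(v)$. By the usual induction on formulae [8], this value is well defined, monotone in variables in which $\phi$ is positive, and antitone in those in which $\phi$ is negative. By (Fix) and (Ind), the value of $\mu p.\phi$ is the least prefixpoint of $b\mapsto\phi^{\mathfrak B}(v[p\mapsto b])$.

We interpret the new modalities in $\mathfrak B$ by
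$$\blacksquare b=\begin{cases}1&\text{if }b=1,\\0&\text{otherwise,}\end{cases}\qquad\qquad\blacklozenge b=\neg\blacksquare\neg b.$$
We then evaluate $\Lambda^+$-formulae recursively, again interpreting $\mu$ by least prefixpoints. Since $\mathfrak B$ need not be complete, we must show that these exist.

**Lemma 5.1.** *Every $\Lambda^+$-formula $\phi$ has a value under every valuation in $\mathfrak B$. Moreover, there are a $\Lambda$-formula $\phi^\flat$, whose free variables are among those of $\phi$ and fresh variables $\bar z=z_1,\dots,z_k$, and a map $\varepsilon_\phi$ from valuations to $\{0,1\}^k$, such that*
$$\phi^{\mathfrak B}(v)=(\phi^\flat)^{\mathfrak B}\big(v[\bar z\mapsto\varepsilon_\phi(v)]\big).$$

**Lemma 5.2.** *Every theorem of $\mathsf{KP}(S,\Lambda^+)$ has value $1$ under every valuation in $\mathfrak B$.*

Both lemmas are proved in Appendix A.3.

**Theorem 5.3 (Completeness).** *Let $\Lambda$ be a finite set of monotone modalities, closed under duals. Suppose that $\Lambda$ has couplings, or equivalently that its fixpoint-free logic has Lyndon interpolation. Then $\mathsf{KP}(T,\Lambda)$ proves every valid formula of the μ-calculus of $\Lambda$, and this μ-calculus has uniform interpolation.*

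*Proof.* Let $v_0$ send each variable to its own class in $\mathfrak B$. By Theorem 4.4, Theorem 2.3.1 and Lemma 5.2,
$$\text{every }\Lambda^+\text{-formula valid over }S\text{ has value }1\text{ under }v_0.\tag{5.1}$$
If a $\Lambda$-formula is valid over $T$, then it is valid over $S$ by Lemma 4.2. Its value under $v_0$ is its own class. By (5.1) this class is $1$, so the formula is provable.

For interpolation, fix a $\Lambda$-formula $\phi$ and a set $P$ of its free variables. Theorem 2.3.2 provides a uniform interpolant $\theta$ over $S$. Let $\theta_0$ result from $\theta^\flat$ by substituting the truth constants $\varepsilon_\theta(v_0)$ for $\bar z$. This is a $\Lambda$-formula with free variables in $P$, and its class is $\theta^{\mathfrak B}(v_0)$. Applying (5.1) to $\phi\to\theta$ shows that $\phi\to\theta_0$ is provable.

Now let $\phi\to\psi$ be valid over $T$, where $\psi$ shares only variables from $P$ with $\phi$. It is then valid over $S$, and hence so is $\theta\to\psi$. By (5.1), $\theta_0\to\psi$ is provable. By soundness, $\theta_0$ is a uniform interpolant. ∎

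By Proposition 3.6 and Example 3.2.1, this theorem covers both the finite-signature case of Theorem 2.3 and the completeness theorem for the monotone μ-calculus in [4].

## 6 The Alternating-Time μ-Calculus

We use a familiar device from the construction of games with prescribed coalitional powers (cf. [14]). Let $Z$ be a finite nonempty set, and fix a surjection $\mathbb Z_{|Z|}\to W$ for each nonempty $W\subseteq Z$. To *draw from $W$*, each agent submits a number in $\mathbb Z_{|Z|}$, and the surjection is applied to the sum. Whatever the others submit, any one agent can obtain any element of $W$. We identify finite nonempty move sets with initial segments of the positive integers.

**Proposition 6.1.** *The coalitional signature has couplings.*

*Proof.* Let $g\mathrel{Lr}h$, with $r$ as in Definition 3.1. Let $\sigma$ be a joint move of $C_1$ in $g$, and $\tau$ a joint move of $C_2$ in $h$, where $C_1\cap C_2=\emptyset$. Put
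$$Z(\sigma,\tau)=r\cap\big(\mathrm{out}_g(\sigma)\times\mathrm{out}_h(\tau)\big).$$
We have $h\in[C_2](\mathrm{out}_h(\tau))$ and $h\mathrel{L(r^\circ)}g$. Hence $C_2$ has a joint move $\sigma'$ in $g$ with $\mathrm{out}_g(\sigma')\subseteq r^\circ[\mathrm{out}_h(\tau)]$. The combined move $\sigma\sigma'$ of $C_1\cup C_2$ satisfies
$$\emptyset\ne\mathrm{out}_g(\sigma\sigma')\subseteq\mathrm{out}_g(\sigma)\cap r^\circ[\mathrm{out}_h(\tau)]=\pi_1[Z(\sigma,\tau)].\tag{6.1}$$

Define $c\in Gr$ as follows. Each agent chooses one of the games $g$ and $h$, one of its moves in that game, and a number in $\mathbb Z_{|r|}$. A joint move $\kappa$ in $c$ thus determines joint moves $\sigma_\kappa$ in $g$ and $\tau_\kappa$ in $h$ of disjoint coalitions. The outcome of a full profile $\kappa$ is drawn from $Z(\sigma_\kappa,\tau_\kappa)$, which is nonempty by (6.1).

We claim that every joint move $\kappa$ of a coalition $C\neq N$ satisfies
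$$\mathrm{out}_c(\kappa)=Z(\sigma_\kappa,\tau_\kappa).\tag{6.2}$$
Extending $\kappa$ can only shrink the right-hand side, which proves "$\subseteq$". Conversely, let $(x,y)\in Z(\sigma_\kappa,\tau_\kappa)$, and take a profile of $g$ that extends $\sigma_\kappa$ and has outcome $x$. Let all agents outside $C$ choose $g$ and play their moves from this profile. The set from which the outcome is drawn still contains $(x,y)$, and an agent outside $C$ can select it. This proves (6.2).

Now let $C\ne N$. If $g\in[C](A)$, then the members of $C$ can all choose $g$ and play a witnessing move, so $c\in[C](\pi_1^{-1}[A])$. Conversely, if a joint move $\kappa$ of $C$ enforces $\pi_1^{-1}[A]$ in $c$, then (6.2) and (6.1) give a joint move of $C$ that enforces $A$ in $g$.

So $G\pi_1(c)$ and $g$ agree on all $[C]$ with $C\ne N$. They then also agree on the duals of these modalities, which include $[N]$. Hence $G\pi_1(c)\equiv g$. Symmetrically, $G\pi_2(c)\equiv h$. ∎

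Pauly's axioms [14] are the following, with duals treated as abbreviations:
$$\neg[C]\bot\qquad\quad[C]\top\qquad\quad\neg[\emptyset]\neg p\to[N]p\qquad\quad[C](p\land q)\to[C]p$$
$$[C]p\land[C']q\to[C\cup C'](p\land q)\qquad(C\cap C'=\emptyset).$$

**Lemma 6.2 (Pauly [14]).** *These axioms are valid and one-step complete for $G$.*

Appendix A.4 recalls the argument, to make explicit that finitely many moves suffice. Combining Proposition 6.1, Lemma 6.2 and Theorem 5.3 gives our main result.

**Theorem 6.3 (Completeness of the AMC).** *For every finite nonempty set of agents, an AMC formula is valid over concurrent game structures iff it is derivable from propositional tautologies, Pauly's axioms and (Fix), using modus ponens, substitution, congruence and (Ind). Moreover, the AMC has uniform interpolation.*

The construction also accommodates *explicit strategies* [19], in their non-disjunctive form (cf. [7]). Each agent $i$ is given a finite set $M_i$ of names, which every game interprets as distinct moves of $i$. Let $\nu$ assign names to some of the agents outside $C$. Define $g\in[C,\nu](A)$ to mean that $\mathrm{out}_g(\sigma\nu)\subseteq A$ for some joint move $\sigma$ of $C$.

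**Theorem 6.4.** *The signature consisting of the $[C,\nu]$ and their duals has couplings. Hence every one-step complete axiomatization of it yields a complete Kozen–Park calculus, and its μ-calculus has uniform interpolation.*

## 7 Conclusions

We have shown that the natural axiomatization of the alternating-time μ-calculus is complete, with no restriction on the nesting or alternation of fixpoints. The underlying criterion concerns only the fixpoint-free logic: for finite monotone signatures, Lyndon interpolation suffices for completeness. Relational connectors turn interpolation into the existence of couplings, and allow the logic to be read over a system type in which couplings yield disjunctive normal forms.

We do not know whether Craig interpolation can replace Lyndon interpolation in Theorem 5.3. Our game construction also leaves open the disjunctive explicit strategies of [7], where a single joint move must succeed against several named moves at once.

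## A Deferred Proofs

### A.1 Details for Section 3

#### Proof of Theorem 3.5

*Interpolation implies couplings.* Let $a\mathrel{Lr}b$, with $r\subseteq X\times Y$ as in Definition 3.1. Take variables $p_x$ for $x\in X$, and generic partitions $(\xi_x)_{x\in X}$ and $(\eta_y)_{y\in Y}$ in disjoint fresh variables. Put
$$\phi=\chi_a(\xi_x\land p_x)_{x\in X},\qquad\psi=\chi_b\Big(\eta_y\land\bigwedge_{x:\,(x,y)\notin r}\neg p_x\Big)_{y\in Y}.$$

We first show that $\phi\land\psi$ is satisfiable. Otherwise, $\phi\to\neg\psi$ has a Lyndon interpolant $\theta$. It contains only the variables $p_x$, and these only positively. Using duals, we may take $\theta$ to be negation-free.

Build a model consisting of a root, the elements of $X$, and a sink. The root has the behaviour $a$. All other states have a fixed behaviour from $T\{\mathrm{sink}\}$. Both behaviours are transported along the inclusions into the state space. Make all variables false at the root and the sink. Within $X$, let $p_x$ and $\xi_x$ hold exactly at $x$. The root then satisfies $\phi$, and hence $\theta$.

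Build a second model from $Y$ and $b$ in the same way, using the same fixed behaviour. Within $Y$, let $p_x$ hold exactly on $r[\{x\}]$ and $\eta_y$ exactly at $y$. Its root satisfies $\psi$. The relation consisting of $r$, the pair of roots and the pair of sinks is an $L$-simulation by naturality, and it preserves each $p_x$. So the second root also satisfies $\theta$, contradicting the validity of $\theta\to\neg\psi$.

Thus there is a one-step model $(W,c,m)$ of $\phi\land\psi$. Define $g\colon W\to r$ as follows. Given $w$, let $x$ and $y$ be the unique indices such that $w$ satisfies $\xi_x\land\eta_y$.

- If $(x,y)\in r$, put $g(w)=(x,y)$.
- If $(x,y)\notin r$ and $p_x$ fails at $w$, let $g(w)$ be any pair $(x',y)\in r$.
- If $(x,y)\notin r$ and $p_x$ holds at $w$, let $g(w)$ be any pair $(x,y')\in r$.

These pairs exist because $r$ is total. If $w$ satisfies the $x$-th argument of $\chi_a$ in $\phi$, then the second case does not apply, so $\pi_1g(w)=x$. If $w$ satisfies the $y$-th argument of $\chi_b$ in $\psi$, then the third case does not apply, so $\pi_2g(w)=y$. By Lemma 3.4.2, $Tg(c)$ is a coupling.

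*Couplings imply interpolation.* We use the fact that every satisfiable fixpoint-free formula has a finite model [16].

Let $\phi\to\psi$ be valid and of modal depth at most $n$. Call a literal $p$ (respectively $\neg p$) *permitted* if $p$ occurs positively (respectively negatively) in both $\phi$ and $\psi$. Let $F_k$ consist of the formulae of depth at most $k$ built from permitted literals using $\top,\bot,\land,\lor$ and modalities. Up to equivalence, $F_k$ is finite. Let $\theta$ be the conjunction of the consequences of $\phi$ in $F_n$. It suffices to show that $\theta\to\psi$ is valid.

Suppose that a state $y_0$ of a finite model satisfies $\theta\land\neg\psi$. The disjunction $\omega$ of the formulae in $F_n$ that fail at $y_0$ also fails at $y_0$, so it is not a consequence of $\phi$. Hence some state $x_0$ of a finite model satisfies $\phi\land\neg\omega$. By taking a disjoint union, we may assume that both states lie in one finite model $(X,\gamma)$.

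Write $x\mathrel{r_k}y$ if every formula in $F_k$ that holds at $x$ also holds at $y$. Then $x_0\mathrel{r_n}y_0$. Each $r_k$ is reflexive and hence total. For $A\subseteq X$, the set $r_k[A]$ contains $A$ and is defined by the $F_k$-formula
$$\bigvee_{x\in A}\bigwedge\{\zeta\in F_k\mid x\models\zeta\}.$$
So if $x\mathrel{r_{k+1}}y$ and $\gamma(x)\in\heartsuit(A)$, then $\gamma(x)\in\heartsuit(r_k[A])$ and therefore $\gamma(y)\in\heartsuit(r_k[A])$. That is, $\gamma(x)\mathrel{Lr_k}\gamma(y)$.

Form a coalgebra on the disjoint union of $r_0,\dots,r_n$. Give $(x,y)\in r_{k+1}$ a coupling of $\gamma(x)$ and $\gamma(y)$ along $r_k$ as its behaviour. Give the states in $r_0$ arbitrary behaviours.

Put $\phi$ and $\neg\psi$ in negation normal form. At $(x,y)$, choose a valuation that satisfies the literals of $\phi$ true at $x$ and the literals of $\neg\psi$ true at $y$. This is possible, since a conflict would give a permitted literal that is true at $x$ and false at $y$.

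By induction, every subformula of $\phi$ of depth at most $k$ that holds at $x$ also holds at $(x,y)\in r_k$. In the modal step, the coupling $c$ satisfies $T\pi_1(c)\equiv\gamma(x)$, so $\gamma(x)\in\heartsuit(A)$ gives $c\in\heartsuit(\pi_1^{-1}[A])$, and monotonicity applies. The same argument works for $\neg\psi$ and $y$. So $(x_0,y_0)\in r_n$ satisfies $\phi\land\neg\psi$, a contradiction. ∎

#### Proof of Proposition 3.6

Let $a\mathrel{Lr}b$, with $r\subseteq X\times Y$ as in Definition 3.1. Use the elements of $X$ as variables. Apply (D2) to each conjunct of $\chi_a(x)_{x\in X}$, and then apply (D3) repeatedly. This gives a disjunctive formula $\delta$ over a finite set $E$ and a map $\ell\colon E\to\mathcal PX$ such that $\chi_a(x)_x$ is equivalent to $\delta[\ell]$.

The formula $\chi_a(x)_x$ holds in $(X,a)$ under the marking $x\mapsto\{x\}$. Hence $(X,a,m)\models\delta$, where $m(x)=\{e\mid\ell(e)\subseteq\{x\}\}$. By (2.2), $(Y,b,m')\models\delta$, where $m'(y)=\bigcup_{x\mathrel r y}m(x)$. Take a dividing cover $(W,c,m'')$ of this model, with map $f\colon W\to Y$.

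For each $w$, choose $x_w$ with $x_w\mathrel r f(w)$ and $m''(w)\subseteq m(x_w)$. This is possible because $|m''(w)|\le1$ and $r$ is total. Under the marking $w\mapsto\{x_w\}$, the behaviour $c$ satisfies $\delta[\ell]$, and hence $\chi_a(x)_x$. Put $g(w)=(x_w,f(w))$. Then $T\pi_1(Tg(c))\equiv a$ by Lemma 3.4.2, and $T\pi_2(Tg(c))=Tf(c)=b$. ∎

### A.2 Details for Section 4

#### Proof of Theorem 4.4

Suppose that $\Lambda$ has couplings. Let $D(E)$ be the set of all disjunctive one-step $\Lambda^+$-formulae over $E$. It is closed under finite disjunctions, and it contains $\top$, as the empty marking shows. So (D1) holds.

*Basic disjunctive formulae.* Let $E_*=E\sqcup\{*\}$. For $t\in SE_*$, put $\nabla t=\chi_t(\beta_e)_{e\in E_*}$, formed in $\Lambda^+$, where $\beta_e=e$ for $e\in E$ and $\beta_*=\top$. We show that $\nabla t$ is disjunctive.

Suppose that $(X,t',m)\models\nabla t$. By Lemma 3.4.1, applied to $S$, we have $t\mathrel{L^+r}t'$ for
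$$r=\{(e,x)\mid e=*\text{ or }e\in m(x)\}.$$
Take $\rho\in Sr$ as in Lemma 4.3. The formula $\nabla t$ holds in $(E_*,t)$ under the marking $e\mapsto\{e\}\setminus\{*\}$. By (2.1), it holds in $(r,\rho)$ under the marking $(e,x)\mapsto\{e\}\setminus\{*\}$. Together with $\pi_2$, this is a dividing cover.

*Normal forms.* Let $\alpha$ be positive over $P$, and let $\ell\colon E\to\mathcal PP$, extended by $\ell(*)=\emptyset$. Since $SE_*$ is finite, we can form
$$\delta=\bigvee\{\nabla t\mid t\in SE_*,\ (E_*,t,\ell)\models\alpha\}\in D(E).$$
This formula has two properties.

(a) *$\delta[\ell]$ implies $\alpha$.* If $(X,t',m)$ satisfies a disjunct $(\nabla t)[\ell]$, then $t\mathrel{L^+r}t'$ for $r=\{(e,x)\mid\ell(e)\subseteq m(x)\}$. Now apply (2.2).

(b) *If $(X,t',m)\models\alpha$ and $m=\ell\cdot g$ for some $g\colon X\to E_*$, then $(X,t',m)\models\delta[\ell]$.* Put $t=Sg(t')$. By (2.1), $\nabla t$ is a disjunct of $\delta$. By naturality, $t\mathrel{L^+(g^\circ)}t'$. Since $g^\circ$ is contained in the relation $r$ from (a), the model satisfies $(\nabla t)[\ell]$.

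*Condition (D2).* Take $E=\mathcal PP$ and $\ell=\mathrm{id}$. Every marking factors through $\ell$, so (a) and (b) give the required equivalence.

*Condition (D3).* Form $\delta$ for $\alpha\land\alpha'$, with $E$ and $\ell$ as in (D3). One implication is (a). For the other, let $(X,t',m)\models\alpha\land\alpha'$. Take a dividing cover for $\alpha$. By (2.1), its behaviour satisfies $\alpha'$ under the marking pulled back from $m$. Take a further dividing cover for $\alpha'$.

Composing the two covers gives $f\colon W\to X$ and $\rho\in SW$ with $Sf(\rho)=t'$. It also gives markings $m_1\colon W\to\mathcal PP$ and $m_2\colon W\to\mathcal PQ$ under which $\rho$ satisfies $\alpha$ and $\alpha'$, respectively. Both markings lie below $m\cdot f$ and assign at most one variable to each point.

Their pointwise union makes $\alpha\land\alpha'$ true and factors through $\ell$. By (b), it makes $\delta[\ell]$ true. By monotonicity and (2.1), $(X,t',m)\models\delta[\ell]$.

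*The converse.* Suppose that $\Lambda^+$ has a disjunctive basis, and let $a\mathrel{Lr}b$ as in Definition 3.1. Then $(X,[a])\mathrel{L^+r}(Y,[b])$, where the conditions for $\blacksquare$ and $\blacklozenge$ follow from totality of $r$. Proposition 3.6, applied to $S$, gives a coupling $(U,[c])\in Sr$. Let $i\colon U\to r$ be the inclusion. The behaviours $Ti(c)$ and $(U,[c])$ agree on all modalities from $\Lambda$, so $Ti(c)$ is a coupling of $a$ and $b$. ∎

### A.3 Details for Section 5

#### Proof of Lemma 5.1

We use induction on $\phi$, with two additional claims:

1. $\phi^\flat$ is positive in each $z_i$.
2. If $\phi$ is positive (negative) in a variable, then so is $\phi^\flat$, and $\varepsilon_\phi$ is monotone (antitone) in that variable.

These claims imply that $\phi^{\mathfrak B}$ is itself monotone (antitone) in such a variable.

For variables and $\bot$, take $k=0$. For $\lor$ and for modalities in $\Lambda$, apply the connective to the formulae obtained by induction, using disjoint tuples of fresh variables, and concatenate the maps $\varepsilon$.

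For $\phi=\neg\psi$, put $\phi^\flat=\neg\psi^\flat[\neg\bar z/\bar z]$, and let $\varepsilon_\phi$ be the componentwise complement of $\varepsilon_\psi$.

For $\phi=\blacksquare\psi$ or $\phi=\blacklozenge\psi$, put $\phi^\flat=z_1$ and $\varepsilon_\phi(v)=\phi^{\mathfrak B}(v)\in\{0,1\}$. The claims are immediate in all these cases.

Finally, let $\phi=\mu p.\psi$. Put $\phi^\flat=\mu p.\psi^\flat$, which is well formed by claim 2. Fix $v$. For $e\in\{0,1\}^k$, define
$$b_e=(\phi^\flat)^{\mathfrak B}(v[\bar z\mapsto e]),\qquad H(e)=\varepsilon_\psi(v[p\mapsto b_e]).$$
By the two claims, $b_e$ and $H(e)$ are monotone in $e$. Let $e^*$ be the least fixpoint of $H$ on the finite lattice $\{0,1\}^k$, and put $\varepsilon_\phi(v)=e^*$. We show that $b_{e^*}$ is the least prefixpoint of $b\mapsto\psi^{\mathfrak B}(v[p\mapsto b])$.

Since $H(e^*)=e^*$, the induction hypothesis and (Fix) give
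$$\psi^{\mathfrak B}(v[p\mapsto b_{e^*}])=(\psi^\flat)^{\mathfrak B}(v[p\mapsto b_{e^*},\bar z\mapsto e^*])\le b_{e^*}.$$
Now let $b$ be any prefixpoint, and put $e=\varepsilon_\psi(v[p\mapsto b])$. Then
$$(\psi^\flat)^{\mathfrak B}(v[p\mapsto b,\bar z\mapsto e])\le b,$$
so $b_e\le b$ by (Ind). It follows that $H(e)\le e$. Hence $e^*\le e$, and $b_{e^*}\le b_e\le b$.

Claim 1 and the syntactic part of claim 2 are inherited from $\psi$. If $\phi$ is positive (negative) in $q\ne p$, then $b_e$ and $H(e)$ are monotone (antitone) in $v(q)$, and therefore so is $e^*$. The value $e^*$ does not depend on $v(p)$. ∎

#### Proof of Lemma 5.2

We use induction on derivations. Tautologies, modus ponens and congruence are sound in every Boolean algebra with additional operations. Substitution is sound because evaluation is compositional and we quantify over all valuations. (Fix) and (Ind) are sound because $\mu$ denotes least prefixpoints.

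It remains to treat a one-step formula $\alpha$ that is valid over $S$. Fix a valuation $v$. The values of the variables of $\alpha$ generate a finite Boolean subalgebra of $\mathfrak B$. Let $U$ be its set of atoms, which is nonempty. Mark each $u\in U$ by the set $m(u)$ of those variables $p$ of $\alpha$ for which $u\le v(p)$. For propositional $\beta$ in these variables, we then have
$$\beta^{\mathfrak B}(v)=\bigvee[\![\beta]\!]_m.$$
So $\blacksquare\beta$ has value $1$ iff $[\![\beta]\!]_m=U$, and $\blacklozenge\beta$ has value $1$ iff $[\![\beta]\!]_m\ne\emptyset$. These are also the truth values of the two formulae at every element of $SU$ of the form $(U,[a])$.

Replace the subformulae $\blacksquare\beta$ and $\blacklozenge\beta$ of $\alpha$ by these truth values. The result is a one-step $\Lambda$-formula $\alpha_0$ with $\alpha_0^{\mathfrak B}(v)=\alpha^{\mathfrak B}(v)$. Since $\alpha$ is valid over $S$,
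$$(U,a,m)\models\alpha_0\qquad\text{for all }a\in TU.\tag{A.1}$$

Take a generic partition $(\xi_u)_{u\in U}$. Obtain $\alpha_1$ from $\alpha_0$ by substituting $\bigvee\{\xi_u\mid p\in m(u)\}$ for each $p$. In any one-step model $(W,c,m')$ for $T$, the partition defines a map $g\colon W\to U$. By (2.1), this model satisfies $\alpha_1$ iff $(U,Tg(c),m)\models\alpha_0$. By (A.1), $\alpha_1$ is therefore valid over $T$, and so is an axiom of $\mathsf{KP}(T,\Lambda)$.

Evaluate $\alpha_1$ under a valuation in $\mathfrak B$ that gives each $\xi_u$ the value $u$. Its value is $1$ because it is an axiom, and this value equals $\alpha_0^{\mathfrak B}(v)$. ∎

### A.4 Details for Section 6

#### Proof of Lemma 6.2

Validity is immediate. Let $\alpha$ be a one-step formula over $P$ that is not derivable from Pauly's axioms, and take a maximal consistent set $\Gamma$ containing $\neg\alpha$. Put $Z=\mathcal PP$, with the identity marking. For $W\subseteq Z$, choose a propositional formula $\beta_W$ with extension $W$. Define
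$$E(C)=\{W\subseteq Z\mid[C]\beta_W\in\Gamma\}.$$
By congruence, it suffices to find $g\in GZ$ such that $g\in[C](W)$ iff $W\in E(C)$. Such a game refutes $\alpha$.

By the axioms, $E(C)$ is upward closed, contains $Z$, and omits $\emptyset$. For disjoint $C$ and $C'$, the intersection of a member of $E(C)$ with a member of $E(C')$ lies in $E(C\cup C')$. In particular, $E$ is monotone in $C$, and $Z_0=\bigcap E(\emptyset)$ belongs to $E(\emptyset)$. Together with the third axiom, this shows that $E(N)$ consists of the sets that meet $Z_0$.

In the game $g$, agent $i$ chooses a pair $(C,W)$ with $i\in C$ and $W\in E(C)$, and a number in $\mathbb Z_{|Z|}$. A chosen pair $(C,W)$ is *agreed* if all members of $C$ choose it. Distinct agreed pairs have disjoint coalitions. Hence the intersection of $Z_0$ with all agreed sets $W$ is nonempty. The outcome is drawn from this intersection.

For a joint move $\kappa$ of $C\ne N$, let $W_\kappa\in E(C)$ be the intersection of $Z_0$ with the sets already agreed within $\kappa$. Then $\mathrm{out}_g(\kappa)\subseteq W_\kappa$. Equality holds, because each agent $i\notin C$ may choose $(\{i\},Z)$ and any number. Moreover, every $W\in E(C)$ contains some $W_\kappa$: let all members of $C$ choose $(C,W)$.

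This proves the required equivalence for $C\ne N$. Taking $C=\emptyset$ shows that the set of outcomes of $g$ is $Z_0$, which proves it for $C=N$. ∎

#### Proof of Theorem 6.4

We extend the game $c$ from Proposition 6.1 by one new move for each name. Such a move is played in both $g$ and $h$, and submits the number $0$. A joint move $\kappa$ now determines, on three disjoint coalitions, a joint move $\sigma$ in $g$, a joint move $\tau$ in $h$, and an assignment $\nu$ of names. Put
$$Z(\sigma,\tau,\nu)=r\cap\big(\mathrm{out}_g(\sigma\nu)\times\mathrm{out}_h(\tau\nu)\big).$$
Let $C_2$ be the coalition playing $\tau$. Using $[C_2,\nu]$ in place of $[C_2]$ in the proof of (6.1), we obtain a joint move $\sigma'$ of $C_2$ in $g$ such that
$$\emptyset\ne\mathrm{out}_g(\sigma\sigma'\nu)\subseteq\pi_1[Z(\sigma,\tau,\nu)].\tag{A.2}$$
We can therefore draw the outcome of a full profile from $Z(\sigma,\tau,\nu)$. If $\kappa$ leaves at least one agent free, the proof of (6.2) gives $\mathrm{out}_c(\kappa)=Z(\sigma,\tau,\nu)$.

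Consider a modality $[C,\nu_0]$, and let $C_0$ be the domain of $\nu_0$. There are three cases.

- Suppose that $C\cup C_0\ne N$. A joint move witnessing $g\in[C,\nu_0](A)$ can be played in $c$, where it enforces $\pi_1^{-1}[A]$. Conversely, let a joint move of $C$ with parts $\sigma,\tau,\nu_1$ enforce $\pi_1^{-1}[A]$ in $c$, given $\nu_0$. Apply (A.2) with $\nu=\nu_1\nu_0$. Then $\sigma\sigma'\nu_1$ is a joint move of $C$ that witnesses $g\in[C,\nu_0](A)$.
- If $C\cup C_0=N$ and $C\neq\emptyset$, then $[C,\nu_0]$ is the dual of $[\emptyset,\nu_0]$, which falls under the first case.
- If $C_0=N$, then the outcome of $\nu_0$ in $c$ is the pair of its outcomes in $g$ and $h$.

Thus $G\pi_1(c)\equiv g$, and symmetrically $G\pi_2(c)\equiv h$. The remaining claims follow from Theorem 5.3. ∎
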